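\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\begin{document}
\title{Rotational symmetry is unbroken in the\\ bosonic Yang--Mills matrix integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the massless bosonic Yang--Mills (IKKT) matrix integral does not break its $O(D)$ symmetry at large $N$, in any dimension $D\ge3$. The order parameter of Hotta, Nishimura and Tsuchiya is exactly of order $N^{-2}$, and the response to a symmetry breaking source is at most linear, uniformly in $N$.
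\end{abstract}

\section{Introduction}

Yang--Mills matrix integrals are what remains of a gauge theory when space-time is shrunk to a point. The variables are $D$ traceless Hermitian matrices $X=(X_1,\dots,X_D)$ of size $N$, and the bosonic model is the probability measure proportional to
\begin{equation}\label{model}
\exp\Big(\frac N4\sum_{\mu,\nu=1}^D\tr[X_\mu,X_\nu]^2\Big)\,dX .
\end{equation}
The exponent vanishes on all commuting tuples. Austing and Wheater~\cite{AW} proved that the total mass is nevertheless finite when $D\ge3$ and $N\ge4$. The measure is invariant under the orthogonal group $O(D)$, acting by $(gX)_\mu=\sum_\nu g_{\mu\nu}X_\nu$.

In the supersymmetric model of Ishibashi, Kawai, Kitazawa and Tsuchiya~\cite{IKKT}, the matrices are read as coordinates of a ten-dimensional space-time, and four dimensions are expected to emerge from a spontaneous breaking of rotational symmetry as $N\to\infty$. The usual way to detect such a breaking is through the moment of inertia tensor
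$$T_{\mu\nu}=\frac1N\tr X_\mu X_\nu ,$$
whose eigenvalues $t_1\ge\dots\ge t_D$ are the squared extents of the configuration. Its anisotropy is measured by
$$J=\frac1D\sum_\mu t_\mu^2-\Big(\frac1D\sum_\mu t_\mu\Big)^2 .$$
In 1998, Hotta, Nishimura and Tsuchiya~\cite{HNT} predicted that for the model~\eqref{model} the symmetry is \emph{not} broken, with $\E J$ of order $N^{-2}$. Their evidence was a formal expansion in powers of $1/D$ together with Monte Carlo simulations. This prediction underlies the view that any breaking in the supersymmetric model has to come from the fermions, see~\cite{NV,AABHN,VW}; recent numerical and heuristic studies of the bosonic model include~\cite{MM,Su}. To our knowledge it has not been proved. The action is not convex, it has no quadratic part, and at fixed $D$ there is no small parameter. The closest rigorous works that we know are the convergence theorem~\cite{AW}, which concerns fixed $N$, and the study by Guionnet and Maurel-Segala~\cite{GMS} of commutator interactions in the presence of confining potentials.

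We prove the prediction for every $D\ge3$: for $N$ large enough,
\begin{equation}\label{intro1}
\frac c{N^2}\le \E J\le\frac C{N^2},\qquad c\le \E\, t_D\le\E\, t_1\le C ,
\end{equation}
with positive constants depending on $D$ only (Corollary~\ref{cor:inertia}). A second definition of symmetry breaking adds an anisotropic source to the action and removes it after the limit $N\to\infty$. We exclude this too, and for all single-trace observables. So let $M$ be a symmetric $D\times D$ matrix with $0\le M\le\id$, and let $\delta(M)$ be the difference between its largest and smallest eigenvalues. Put
$$S_M(X)=\frac12\sum_{\mu<\nu}\big|[X_\mu,X_\nu]\big|^2+\frac12\sum_{\mu,\nu}M_{\mu\nu}\tr X_\mu X_\nu,\qquad d\Prob_M=\frac1Z\,e^{-NS_M}\,dX,$$
where $|\cdot|$ is the Hilbert--Schmidt norm. Thus $\Prob_0$ is~\eqref{model}. Our main result, Theorem~\ref{th:main}, states that for every word $w$ in $D$ letters and every $p\ge1$,
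\begin{equation}\label{intro2}
\Big\|\sup_{g\in O(D)}\Big|\frac1N\tr w(gX)-\frac1N\tr w(X)\Big|\,\Big\|_{L^p(\Prob_M)}\le C\Big(\frac1N+\delta(M)\Big).
\end{equation}
We do not prove that $O(D)$-invariant observables such as $\sum_\mu t_\mu$ concentrate or converge, and we say nothing about the models with fermions.

The proof uses the fact that $\Prob_M$, though not log-concave, is Gaussian in each matrix separately. When $M=0$, a function which is odd under a reflection of $\R^D$ has mean zero for the corresponding conditional measure, and is therefore controlled by the Poincar\'e inequality of that measure. This use of reflections is due to Klartag~\cite{K} for unconditional convex bodies, and to Barthe and Cordero-Erausquin~\cite{BC} for general groups of isometries. Here the conditional Poincar\'e constant is the inverse gap of a random operator which degenerates on commuting tuples. Most of our work goes into bounding this gap uniformly in $N$.

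\bigskip

The paper is organized as follows. Section~\ref{sec:cond} describes the conditional measures and gives a comparison lemma for probabilities. In Section~\ref{sec:poincare} we prove a weighted Poincar\'e inequality modulo rotation invariant functions. Section~\ref{sec:size} bounds the operator norms of the matrices, and Section~\ref{sec:gap} bounds the weight. Section~\ref{sec:main} contains the proofs of~\eqref{intro1} and~\eqref{intro2}. Two deterministic lemmas on commutators are kept for an Appendix.

\bigskip

We end with some notation. Throughout, $D\ge3$, $N\ge4$ and $0\le M\le\id$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $D$, whose values may change from line to line. We write $\Herm_n$ for the Hermitian matrices of size $n$, with scalar product $\langle A,B\rangle=\tr AB$, and $\HH\subset\Herm_N$ for the traceless ones. The operator norm is $\|\cdot\|$, and eigenvalues are ordered as $\lambda_1\le\lambda_2\le\cdots$. The operator $\ad_A^2:B\mapsto[A,[A,B]]$ is associated with the quadratic form $|[A,B]|^2$. For $A\in\HH$, its trace on $\HH$ is $2N|A|^2$.

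For $e\in\R^D$ let $X_e=\sum_\mu e_\mu X_\mu$. If $e$ is a unit vector, $\sigma_e$ is the reflection in $e^\perp$, and
$$K_e=\sum_{\mu}\ad_{X_\mu}^2-\ad_{X_e}^2\qquad\text{(acting on $\HH$)}.$$
For the first vector $\mathbf e_1$ of the canonical basis we write $K=K_{\mathbf e_1}=\sum_{\nu\ge2}\ad^2_{X_\nu}$. Two $O(D)$-invariant quantities will play the main role:
$$r(X)=\max_{|e|=1}\|X_e\|,\qquad \kappa(X)=\min_{|e|=1}\lambda_{\min}(K_e).$$
If $X$ has law $\Prob_M$, then $gX$ has law $\Prob_{gMg^T}$. We may therefore change the orthonormal basis of $\R^D$ freely, as long as our estimates are uniform in $M$. We usually drop the index $M$ from $\Prob$ and $S$.

On any Euclidean space of dimension $n$, Lebesgue measure is multiplied by $(N/2\pi)^{n/2}$, so that $\int e^{-N|x|^2/2}dx=1$. Comparing with a Gaussian integral gives
\begin{equation}\label{ball}
\mathrm{vol}\{|x|\le s\}\le\big(eNs^2/n\big)^{n/2}.
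\end{equation}
We also use that the unit sphere of $\R^n$ has, for $0<s\le1$, an $s$-net of at most $(3/s)^n$ points.

\section{Generalities on conditional measures}\label{sec:cond}

The action is a quadratic polynomial in $X_1$. Since two generic Hermitian matrices commute only with scalars, $K$ is almost surely positive definite. This gives the following.

\begin{fact}\label{fact:gauss}
Given $X_2,\dots,X_D$, the matrix $X_1$ is Gaussian in $\HH$, with covariance $N^{-1}(K+M_{11})^{-1}$ and mean
$$b=-(K+M_{11})^{-1}\sum_{\nu\ge2}M_{1\nu}X_\nu .$$
\end{fact}

Even without information on $K$, this bounds the commutators.

\begin{lemma}\label{lem:comm}
Assume $M=\mathrm{diag}(m_1,\dots,m_D)$, and let $\Phi(X)$ be the largest of the numbers $\|[X_\mu,X_\nu]\|$ and $\sqrt{m_\mu}\,\|X_\mu\|$. Then $\Prob(\Phi>\varphi)\le e^{-N\varphi^2/16}$ for all $\varphi\ge C$.
\end{lemma}

\begin{proof}
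Condition on $X_2,\dots,X_D$, so that $X_1$ is a centered Gaussian. Let $L$ be one of the operators $i[X_\nu,\cdot\,]$ with $\nu\ge2$, or $\sqrt{m_1}\,\id$, on $\HH$. Then $L^TL\le K+m_1$, hence $LX_1$ has covariance at most $\id/N$. For a unit vector $u\in\C^N$, the variable $u^*(LX_1)u$ is therefore a centered Gaussian with variance at most $1/N$. The norm of a Hermitian matrix $A$ is at most twice the maximum of $|u^*Au|$ over a $1/4$-net, so
$$\Prob(\|LX_1\|>\varphi)\le 2\cdot12^{2N}e^{-N\varphi^2/8}.$$
The same holds for the other indices, and a union bound concludes.
\end{proof}

The remaining probability estimates come from comparing a configuration with Gaussian perturbations along a subspace $V\subset\HH^D$. If $\xi$ is a centered Gaussian vector in $V$ with covariance $\Sigma/N$, its density is at most $(\det\Sigma)^{-1/2}$. By Jensen's inequality, for every $X^0\in\HH^D$,
\begin{equation}\label{jensen}
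\int_Ve^{-NS(X^0+y)}\,dy\ge(\det\Sigma)^{1/2}\exp\big(-N\,\E S(X^0+\xi)\big).
\end{equation}
With $V=\HH^D$, $X^0=0$ and $\Sigma=\id$, we have $\E S(\xi)\le CN$, and thus
\begin{equation}\label{Zlow}
Z\ge e^{-CN^2}.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\mathcal A\subset\HH^D$ be a Borel set, $V$ a subspace, and $v,\beta,\Delta>0$. Assume that for every $X\in\mathcal A$:
\begin{enumerate}
\item the section $\mathcal A\cap(X+V)$ has volume at most $v$;
\item there are $X^0\in X+V$ and a centered Gaussian vector $\xi$ in $V$, with covariance $\Sigma/N$, such that $(\det\Sigma)^{1/2}\ge\beta$ and $\E S(X^0+\xi)\le S(X)+\Delta$.
\end{enumerate}
Then $\Prob(\mathcal A)\le v\,\beta^{-1}e^{N\Delta}$.
\end{lemma}

\begin{proof}
By~\eqref{jensen}, the conditional density of $\Prob$ on $X+V$ is at most $\beta^{-1}e^{N\Delta}$ at each point of $\mathcal A$. Integrate over the section, and then over $V^\perp$.
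\end{proof}

\section{Functions modulo rotations}\label{sec:poincare}

In this section $M=m\,\id$, so that $\Prob$ is $O(D)$-invariant. For a function $F$ we put $\bar F(X)=\int_{O(D)}F(gX)\,dg$, where $dg$ is the Haar probability measure. The next statement shows which quantity has to be estimated. Its proof adapts the argument on anti-invariant eigenfunctions from~\cite{K} and~\cite[Section~6.2]{BC}.

\begin{theorem}\label{th:poincare}
If $M=m\,\id$, then for every real function $F\in L^2(\Prob)$ of class $C^1$,
$$\E\,(F-\bar F)^2\le\mathcal E(F):=\frac1N\,\E\,\frac{|\nabla F|^2}{\kappa+m}.$$
\end{theorem}

\begin{proof}
Suppose first that $u\circ\sigma_e=-u$, where we may take $e=\mathbf e_1$. By Fact~\ref{fact:gauss}, the conditional law of $X_1$ is a centered Gaussian, so $u$ has conditional mean zero. The Gaussian Poincar\'e inequality and the bound $\lambda_{\min}(K)\ge\kappa$ give
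\begin{equation}\label{odd}
\E u^2\le\mathcal E(u).
\end{equation}

Now let $\mathcal E(F)<\infty$. Let $\chi_k$ be the probability density on $O(D)$ proportional to $(D+\tr g)^k$, and set $F_k(X)=\int F(gX)\chi_k(g)\,dg$. Then $F_k\to F$ in $L^2$, and $\mathcal E(F_k)\le\mathcal E(F)$ by convexity and invariance of $\mathcal E$. Since $\chi_k$ is a polynomial, the rotations of $F_k$ span a space of finite dimension. Diagonalize $\mathcal E$ on this space with respect to the $L^2$ norm. The eigenspaces are stable under $O(D)$.

If $u$ lies in an eigenspace with eigenvalue less than $1$, then $u-u\circ\sigma_e$ lies in the same eigenspace and is odd under $\sigma_e$, so it vanishes by~\eqref{odd}. As reflections generate $O(D)$, such a $u$ is invariant. The squared distance from $F_k$ to the invariant functions is consequently at most $\mathcal E(F_k)$. Let $k\to\infty$.
\end{proof}

For a fixed mass $m>0$ this is already a dimension-free inequality. The model~\eqref{model} has $m=0$, and the next two sections show that $\kappa$ then plays the role of a mass.

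\section{Size of the matrices}\label{sec:size}

\begin{theorem}\label{th:size}
For $N\ge C$ and $R\ge C$, we have $\Prob_M(r\ge R)\le R^{-cN}$.
\end{theorem}

The mechanism is the one-loop attraction between distant eigenvalues, described heuristically in~\cite{HNT,KS}. A pair of eigenvalues at large distance $t$ gains a factor $t^2$ from the choice of the eigenbasis, and loses $t^{-2(D-1)}$ from the other matrices. We apply this twice, first to large groups of eigenvalues and then to a single one.

In this section $M$ is diagonal and $r_0=\max_\mu\|X_\mu\|$, so that $r\le\sqrt D\,r_0$. We fix $\eta\in(0,1/100]$, to be chosen later in terms of $D$, and we put $k=\lceil\eta N\rceil$. The words ``for $N$ and $R$ large'' refer to thresholds depending on $D$ and $\eta$. The constants $C$ do not depend on $\eta$.

\subsection{The bulk of the spectrum}

Recall Weyl's integration formula. For $n\le N$ and $\psi$ unitarily invariant on $\Herm_n$,
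\begin{equation}\label{weyl}
\int\psi(A)\,dA=c_n\int_{\R^n}\psi(\mathrm{diag}\,a)\prod_{i<j}(a_i-a_j)^2\,da,\qquad c_n=\prod_{j=1}^n\frac{N^{j-1}}{j!}\le e^{N^2}.
\end{equation}
We also need the following form of H\"older's inequality~\cite{F}: if each variable of a product space appears in exactly $q$ of the nonnegative functions $f_j$, then $\int\prod_jf_j\le\prod_j\|f_j\|_q$, each norm being taken in the variables of $f_j$.

\begin{lemma}\label{lem:block}
Let $n\le N$, $R\ge1$, and let $A_1\in\Herm_n$ have eigenvalues $a_i$. For arbitrary matrices $Q_{\mu\nu}$, the integral over $A_2,\dots,A_D\in\Herm_n$ of
$$\exp\Big(-\frac N2\sum_{\nu\ge2}\big(|[A_1,A_\nu]|^2+R^{-2}|A_\nu|^2\big)-\frac N2\sum_{2\le\mu<\nu}\big|[A_\mu,A_\nu]+Q_{\mu\nu}\big|^2\Big)$$
is at most $e^{CN^2}R^{(D-1)n}\prod_{i<j}\big((a_i-a_j)^2+R^{-2}\big)^{-1}$.
\end{lemma}

\begin{proof}
For $A\in\Herm_n$ with eigenvalues $a_i$, put
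$$\Lambda(A)=\det(\ad_A^2+R^{-2})^{-1/2}=R^n\prod_{i<j}\big((a_i-a_j)^2+R^{-2}\big)^{-1},$$
the determinant being taken on $\Herm_n$. Completing the square shows that, for every $Q$,
$$\int\exp\Big(-\frac N2\big|[A,A']+Q\big|^2-\frac N{2R^2}|A'|^2\Big)dA'\le\Lambda(A).$$
Moreover $\int\Lambda(A)e^{-N|A|^2/2R^2}dA\le e^{N^2}R^{2n}$ by~\eqref{weyl}.

Write the integrand of the lemma as a product with one factor for each pair $1\le\mu<\nu\le D$. Each variable $A_\nu$, $\nu\ge2$, appears in $D-1$ factors, and we share the weight $e^{-N|A_\nu|^2/2R^2}$ equally among them. The $(D-1)$-th power of a factor has integral at most $\Lambda(A_1)$ if $\mu=1$, and at most $e^{N^2}R^{2n}$ otherwise. H\"older's inequality gives the bound $\Lambda(A_1)\,(e^{N^2}R^{2n})^{(D-2)/2}$.
\end{proof}

\begin{proposition}\label{prop:bulk}
For $N$ and $R$ large, and every $\mu$,
$$\Prob\big(r_0\le R,\ \ \lambda_{N+1-k}(X_\mu)-\lambda_k(X_\mu)>R^\eta\big)\le R^{-N}.$$
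\end{proposition}

\begin{proof}
Take $\mu=1$, write $\lambda_i=\lambda_i(X_1)$, and for $1\le l<N$ set
$$L_l=\sum_{i\le l<j}\log\big((\lambda_j-\lambda_i)^2+R^{-2}\big).$$
We first show that, on the event considered,
\begin{equation}\label{cut}
\max_lL_l\ge L:=2\eta^3N^2\log R-N^2 .
\end{equation}
Choose $s$ uniformly in $(\lambda_k,\lambda_{N+1-k})$ and let $l$ be the number of eigenvalues below $s$. The $k^2$ pairs with $i\le k$ and $j\ge N+1-k$ are always separated by $s$, and each contributes at least $2\eta\log R$ to $L_l$. A negative contribution comes from a pair at distance $t<1$. It is at least $2\log t$, and it occurs with probability at most $t$. Since $2t\log(1/t)\le1$, the mean of $L_l$ is at least $L$.

Next we pass from $\HH$ to $\Herm_N$. Adding $s_\mu\id$ to $X_\mu$ changes neither $S_0$ nor $L_l$, and the set $\{s\,\id;\ |s|\le1\}$ has volume at least $1$. The shifted matrices satisfy $\sum_\mu|X_\mu|^2\le4DNR^2$. Using $S_M\ge S_0$ and~\eqref{Zlow}, we bound our probability by
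\begin{equation}\label{sumI}
e^{CN^2}\sum_lI_l,\qquad I_l=\int_{\Herm_N^D}\mathbf 1_{\{L_l\ge L\}}\exp\Big(-NS_0-\frac N{2R^2}\sum_\mu|X_\mu|^2\Big)dX .
\end{equation}

In $I_l$ we diagonalize $X_1$ and split each matrix into blocks of sizes $l$ and $N-l$:
$$X_\nu=\begin{pmatrix}A_\nu&W_\nu\\W_\nu^*&B_\nu\end{pmatrix},\qquad W_1=0 .$$
For $2\le\mu<\nu$ we discard the off-diagonal blocks of $[X_\mu,X_\nu]$, which only increases the integrand. The diagonal blocks are $[A_\mu,A_\nu]$ and $[B_\mu,B_\nu]$, plus matrices which depend only on $W$. So for fixed $\lambda$ and $W$, Lemma~\ref{lem:block} bounds the integrals over $A$ and over $B$, uniformly in $W$. What remains is a Gaussian integral in $W$:
$$\int\exp\Big(-N\sum_{\nu\ge2}\ \sum_{i\le l<j}\big((\lambda_j-\lambda_i)^2+R^{-2}\big)|(W_\nu)_{ij}|^2\Big)dW=e^{-(D-1)L_l}.$$
The Vandermonde factor in~\eqref{weyl} is at most $\prod_{i<j}((\lambda_j-\lambda_i)^2+R^{-2})$. Its terms inside each block cancel the products in Lemma~\ref{lem:block}, and the other terms give $e^{L_l}$. Finally $\int e^{-N|\lambda|^2/2R^2}d\lambda=R^N$. Altogether,
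$$I_l\le e^{CN^2}R^{DN}e^{-(D-2)L}.$$
As $D\ge3$, the bound~\eqref{sumI} is at most $e^{CN^2}R^{DN-2\eta^3N^2}$. This is less than $R^{-N}$ for $N$ and $R$ large.
\end{proof}

\subsection{Removing outliers}

Put $\varphi=(\eta\log R)^{1/2}$. Let $\mathcal A$ be the set of $X\in\HH^D$ such that
$$R/2\le\|X_1\|\le r_0\le R,\qquad \Phi(X)\le\varphi,$$
and such that every interval $[\lambda_k(X_\mu),\lambda_{N+1-k}(X_\mu)]$ has length at most $R^\eta$.

\begin{proposition}\label{prop:outlier}
If $\eta$ is small enough in terms of $D$, then $\Prob(\mathcal A)\le R^{-N}$ for $N$ and $R$ large.
\end{proposition}

\begin{proof}
\emph{Step 1: fixing an approximate eigenvector.}
Let $\theta=D^{3/2}\sqrt\varphi+3$. Call a unit vector $u\in\C^N$ \emph{good} for $X$ if
$$|u^*X_1u|\ge R/4\qquad\text{and}\qquad|(\id-uu^*)X_\mu u|\le\theta\quad\text{for all }\mu .$$
Let $X\in\mathcal A$. By Lemma~\ref{lem:joint} of the Appendix, there are a unit vector $u_0$ and $s\in\R^D$, with $|s_1|=\|X_1\|$, such that $|(X_\mu-s_\mu)u_0|\le\theta-3$ for all $\mu$. For $R$ large this forces $\|X_\mu-s_\mu\|\le3R$. Every unit vector $u$ with $|u-u_0|\le1/R$ then satisfies $|(X_\mu-s_\mu)u|\le\theta$, and is good. These vectors form a cap of normalized measure at least $(3R)^{-2N}$. Both $\Prob$ and $\mathcal A$ are invariant under simultaneous unitary conjugation, so Fubini's theorem gives
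\begin{equation}\label{gauge}
\Prob(\mathcal A)\le(3R)^{2N}\,\Prob(\mathcal A'),
\end{equation}
where $\mathcal A'$ is the set of $X\in\mathcal A$ for which the first basis vector of $\C^N$ is good.

\medskip
\emph{Step 2: coordinates.}
Each traceless matrix can be written in a unique way as
$$X_\mu=\begin{pmatrix}a_\mu&w_\mu^*\\w_\mu&B_\mu\end{pmatrix}-\frac{a_\mu}N\,\id,\qquad a_\mu\in\R,\quad w_\mu\in\C^{N-1},\quad\tr B_\mu=0 .$$
Then $|X_\mu|^2=|B_\mu|^2+2|w_\mu|^2+\frac{N-1}Na_\mu^2$. The upper left, lower left and lower right blocks of $[X_\mu,X_\nu]$ are respectively
\begin{equation}\label{blocks}
w_\mu^*w_\nu-w_\nu^*w_\mu,\qquad(B_\mu-a_\mu)w_\nu-(B_\nu-a_\nu)w_\mu,\qquad[B_\mu,B_\nu]+w_\mu w_\nu^*-w_\nu w_\mu^* .
\end{equation}
On $\mathcal A'$ we have $|w_\mu|\le\theta$, $|a_\mu|\le2R$ and $|a_1|\ge R/4$. We shall apply Lemma~\ref{lem:compare} to $\mathcal A'$ and $V=\{B=0\}$.

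Fix $B$ such that the corresponding fibre contains a point $X$ of $\mathcal A'$. All but at most $2\eta N$ eigenvalues of $X_\mu$ lie in $[\lambda_k(X_\mu),\lambda_{N+1-k}(X_\mu)]$. Since $\tr X_\mu=0$, every point of this interval has modulus at most $R^\eta+4\eta R\le R/16$. Let $I_\mu$ be its translate by $a_\mu/N$. By interlacing, and for $N$ large:
\begin{itemize}
\item $I_\mu\subset[-R/12,R/12]$ has length at most $R^\eta$, and contains all but at most $2\eta N$ eigenvalues of $B_\mu$;
\item $\|B_\mu\|\le2R$, and any $\alpha_\mu\in I_\mu$ satisfies $m_\mu\alpha_\mu^2\le4m_\mu\|X_\mu\|^2\le4\varphi^2$.
\end{itemize}
We fix such numbers $\alpha_\mu$, and keep $I_\mu$ and $\alpha_\mu$ for the whole fibre.

\medskip
\emph{Step 3: the volume of a section.}
Let $E\subset\C^{N-1}$ be the spectral subspace of $B_1$ associated with $I_1$. Its dimension is at least $(1-3\eta)N$. At any point of the section, the eigenvalues of $B_1-a_1$ on $E$ have modulus at least $R/6$, and by~\eqref{blocks}
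$$|(B_1-a_1)w_\nu-(B_\nu-a_\nu)w_1|\le\varphi .$$
Once $a$ and $w_1$ are given, the projection on $E$ of each $w_\nu$, $\nu\ge2$, is thus confined to a ball of radius $6\varphi/R$. Its projection on $E^\perp$ and the vector $w_1$ lie in balls of radius $\theta$. By~\eqref{ball}, a ball of radius $s$ in a complex subspace of dimension $j\le N$ has volume at most $e^Ns^{2j}$. Hence the section has volume at most
\begin{equation}\label{vol}
(CR\sqrt N)^D\,(C\theta\varphi)^{CN}\,R^{-2(D-1)(1-3\eta)N}\le R^{-2(D-1)N+C\eta N}
\end{equation}
for $N$ and $R$ large.

\medskip
\emph{Step 4: the competitor.}
Let $X^0$ be the point of the fibre with $a=\alpha$ and $w=0$, and put
$$\Gamma=\id+\sum_\mu(B_\mu-\alpha_\mu)^2 .$$
Let $\xi=(y_\mu,z_\mu)_{\mu\le D}\in V$ have independent centered Gaussian components, where $\E y_\mu^2=1/(N-1)$ and $z_\mu$ has density proportional to $e^{-Nz^*\Gamma z}$. In the notation of Lemma~\ref{lem:compare}, $(\det\Sigma)^{1/2}=(\det\Gamma)^{-D}$. We have $\|\Gamma\|\le CR^2$, and the quadratic form of $\Gamma$ is at most $CR^{2\eta}$ on a subspace of codimension at most $2D\eta N$. By the min-max principle, for $R$ large,
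\begin{equation}\label{det}
(\det\Sigma)^{1/2}\ge R^{-C\eta N}.
\end{equation}

Since $\E z_\nu z_\nu^*=\Gamma^{-1}/N$, both $\E|z_\nu|^2$ and $\E|(B_\mu-\alpha_\mu)z_\nu|^2$ are at most $1$. So the first two blocks in~\eqref{blocks}, evaluated at $X^0+\xi$, have mean square at most $C$. In the third one, $z_\mu z_\nu^*-z_\nu z_\mu^*$ is centered and has mean square at most $4$. Writing $S(B)$ for the action of the tuple $B$, and using $m_\mu\alpha_\mu^2\le4\varphi^2$ for the mass term, we get
$$\E S(X^0+\xi)\le S(B)+C\varphi^2 .$$
On the other hand, let $X$ be any point of the section and let $G$ be the lower right block of $[X_\mu,X_\nu]$. Then $\|G\|\le\varphi$, and $[B_\mu,B_\nu]$ differs from $G$ by a matrix of trace norm at most $2\theta^2$. Therefore
$$|[B_\mu,B_\nu]|^2\le|G|^2+4\varphi\theta^2+4\theta^4\le|[X_\mu,X_\nu]|^2+C\varphi^2 .$$
As $|B_\mu|\le|X_\mu|$, it follows that $S(B)\le S(X)+C\varphi^2$. We may thus take $\Delta=C\varphi^2=C\eta\log R$ in Lemma~\ref{lem:compare}. Together with~\eqref{gauge}, \eqref{vol} and~\eqref{det}, this yields
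$$\Prob(\mathcal A)\le R^{-2(D-2)N+C\eta N}.$$
It remains to choose $\eta\le1/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size}]
Fix $\eta$ as in Proposition~\ref{prop:outlier}, which applies to every index in place of $1$. With Lemma~\ref{lem:comm} and Proposition~\ref{prop:bulk}, it gives for $N$ and $R$ large
$$\Prob(R/2\le r_0\le R)\le R^{-\eta N/16}+2D\,R^{-N}.$$
Sum over dyadic values of $R$, and recall that $r\le\sqrt D\,r_0$.
\end{proof}

\section{Spectral gap estimate for the adjoint Laplacians}\label{sec:gap}

A small eigenvalue of $K$ forces $X_2$ and $X_3$ to have an almost invariant subspace in common. For a subspace of dimension $l$ this means $4l(N-l)$ real conditions, while there are only $2l(N-l)$ parameters. The count is made precise by a theorem of Szarek~\cite{Sz} (see also~\cite{Pa}): for $0<s\le1$, the orthogonal projections of rank $l$ in $\C^N$ have an $s$-net, for the operator norm, with at most $(C/s)^{2l(N-l)}$ elements, where $C$ is universal.

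\begin{theorem}\label{th:gap}
For $N\ge C$ and $0<\varepsilon\le c$, we have $\Prob_M(\kappa\le\varepsilon)\le\varepsilon^{cN}$.
\end{theorem}

\begin{proof}
Here $M$ need not be diagonal. Put $R=\varepsilon^{-1/28}$ and $s=2R^{1/2}\varepsilon^{1/4}$. By Theorem~\ref{th:size}, we may restrict attention to the event $r\le R$. On this event $\|K_e-K_{e'}\|\le8R^2|e-e'|$. If $\kappa\le\varepsilon$, we thus have $\lambda_{\min}(K_e)\le2\varepsilon$ for some $e$ in a fixed net of the sphere with at most $(24R^2/\varepsilon)^D\le\varepsilon^{-2D}$ points. After a change of basis, it is enough to prove
\begin{equation}\label{onedir}
\Prob\big(\lambda_{\min}(K)\le2\varepsilon,\ r\le R\big)\le2\,(C\varepsilon^{1/8})^N .
\end{equation}

On the event in~\eqref{onedir}, Lemma~\ref{lem:cheeger} of the Appendix provides an orthogonal projection $\Pi$ of rank $1\le l\le N/2$ with $\sum_{\nu=2,3}|\Pi^\perp X_\nu\Pi|^2\le s^2l$, where $\Pi^\perp=\id-\Pi$. Replace $\Pi$ by a nearest element of an $(s/R)$-net. This changes $\Pi$ by at most $s\sqrt{2l}/R$ in Hilbert--Schmidt norm. So for some $\Pi$ in the net, $X$ belongs to
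$$\mathcal A_\Pi=\Big\{r\le R,\ \ \sum_{\nu=2,3}|\Pi^\perp X_\nu\Pi|^2\le Cs^2l\Big\}.$$

Let $V$ be the space of tuples $(0,Y_2,Y_3,0,\dots,0)$ with $\Pi Y_\nu\Pi=\Pi^\perp Y_\nu\Pi^\perp=0$. Its dimension is $n=4l(N-l)\ge2lN$. By~\eqref{ball}, the sections of $\mathcal A_\Pi$ along $V$ have volume at most $(Cs)^n$. For $X\in\mathcal A_\Pi$, take $X^0=X$ and $\Sigma=R^{-2}\id$ in Lemma~\ref{lem:compare}. The components $\xi_2$ and $\xi_3$ are independent and centered, and
$$\E|\xi_\nu|^2\le\frac{2l}{R^2},\qquad\E|[X_\mu,\xi_\nu]|^2\le8l,\qquad\E|[\xi_2,\xi_3]|^2\le\frac{\E\,\tr\ad^2_{\xi_2}}{NR^2}=\frac{2\,\E|\xi_2|^2}{R^2}\le4l .$$
When we expand $S(X+\xi)$, all cross terms have mean zero. Hence $\E S(X+\xi)\le S(X)+Cl$, and Lemma~\ref{lem:compare} gives $\Prob(\mathcal A_\Pi)\le(CsR)^n$.

The net has at most $(CR/s)^{n/2}$ elements, so the projections of rank $l$ contribute at most
$$(CsR^3)^{n/2}\le(C\varepsilon^{1/8})^{lN}$$
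when $\varepsilon$ is small. Summing over $l\ge1$ gives~\eqref{onedir}.
\end{proof}

Integrating the tails in Theorems~\ref{th:size} and~\ref{th:gap}, we obtain the following.

\begin{corollary}\label{cor:moments}
For every $p\ge1$ there is $C_p$, depending only on $D$ and $p$, such that $\E\,r^p+\E\,\kappa^{-p}\le C_p$ for all $N\ge C_p$ and all $0\le M\le\id$.
\end{corollary}

In particular, the weight in Theorem~\ref{th:poincare} has bounded moments of every order, also when $m=0$.

\section{Absence of symmetry breaking}\label{sec:main}

For a word $w$ in $D$ letters, let $f_w(X)=\frac1N\tr w(X_1,\dots,X_D)$.

\begin{theorem}\label{th:main}
Let $D\ge3$, let $p\ge1$, and let $w$ be a word of length $\ell\ge1$. There is a constant $C=C(D,p,\ell)$ such that for all $N\ge C$ and all $0\le M\le\id$,
$$\Big\|\sup_{g\in O(D)}|f_w(gX)-f_w(X)|\Big\|_{L^p(\Prob_M)}\le C\Big(\frac1N+\delta(M)\Big).$$
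\end{theorem}

\begin{proof}
In this proof, constants may depend on $p$ and $\ell$. Let $g\in O(D)$, let $h(X)$ be the real or the imaginary part of $f_w(gX)$, and let $e$ be a unit vector. We claim that $u=h-h\circ\sigma_e$ satisfies
\begin{equation}\label{onerefl}
\|u\|_{L^p}\le C\big(N^{-1}+\delta(M)\big).
\end{equation}
After a change of basis, which does not affect $\delta(M)$, we may take $e=\mathbf e_1$. Then $u$ is odd in $X_1$. Since $|\tr AY|\le\sqrt N\,\|A\|\,|Y|$, its gradient in $X_1$ obeys
\begin{equation}\label{grad}
|\nabla_1u|\le2\ell\,r^{\ell-1}N^{-1/2}.
\end{equation}

Let $\E_1$ denote the conditional expectation given $X_2,\dots,X_D$. By Fact~\ref{fact:gauss}, $X_1=b+G$, where $G$ is conditionally a centered Gaussian with covariance at most $(N\lambda_{\min}(K))^{-1}\id$. For the standard Gaussian measure in any dimension, $\|F-\E F\|_p\le C\|\nabla F\|_p$ with $C$ depending only on $p$, see~\cite{Pi}. Applying this conditionally, and then using~\eqref{grad} and Corollary~\ref{cor:moments}, we find
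$$\|u-\E_1u\|_{L^p}\le\frac CN\,\big\|\kappa^{-1/2}r^{\ell-1}\big\|_{L^p}\le\frac CN .$$

It remains to bound $\E_1u$. Regard $u$ and $r$ as functions of $X_1$ alone. As $G$ is symmetric and $u$ is odd,
$$\E_1u=\tfrac12\,\E_1\big[u(b+G)+u(b-G)\big]=\tfrac12\,\E_1\big[u(G+b)-u(G-b)\big].$$
The function $r$ is convex and even. On the segment joining $G-b$ to $G+b$, it is therefore at most $\max(r(b+G),r(b-G))$, and both $b+G$ and $b-G$ have the conditional law of $X_1$. By~\eqref{grad},
$$|\E_1u|\le C\,|b|\,N^{-1/2}\,\E_1r^{\ell-1}.$$
The vector $(0,M_{12},\dots,M_{1D})$ has length at most $\delta(M)$, so $|b|\le\delta(M)\sqrt N\,r/\kappa$. H\"older's inequality and Corollary~\ref{cor:moments} give $\|\E_1u\|_{L^p}\le C\delta(M)$. This proves~\eqref{onerefl}.

Every $g\in O(D)$ is a product of at most $D$ reflections. A telescoping sum thus shows that $\|f_w(gX)-f_w(X)\|_{L^p}\le C(N^{-1}+\delta(M))$ for each fixed $g$. Finally, for fixed $X$, the function $g\mapsto f_w(gX)-f_w(X)$ is a polynomial of degree at most $\ell$ in the entries of $g$. On this finite-dimensional space of functions on $O(D)$, the supremum norm is at most $C$ times the norm of $L^1(dg)$. Minkowski's integral inequality concludes.
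\end{proof}

\begin{corollary}\label{cor:inertia}
Let $D\ge3$. For $N\ge C$ and all $0\le M\le\id$,
\begin{equation}\label{inertia}
\|t_1-t_D\|_{L^2(\Prob_M)}+\E\Big(1-\frac{t_D}{t_1}\Big)\le C\Big(\frac1N+\delta(M)\Big),\qquad c\le\E\,t_1\le C .
\end{equation}
For the model~\eqref{model}, moreover, $\E\,t_D\ge c$ and $\ cN^{-2}\le\E J\le CN^{-2}$.
\end{corollary}

\begin{proof}
The numbers $t_1$ and $t_D$ are the extreme values of $T_{11}(gX)$ over $g\in O(D)$. So the bound on $t_1-t_D$ is Theorem~\ref{th:main} for $w=X_1^2$. Next,
$$(N^2-1)\,\kappa\le\tr K=2N^2\sum_{\nu\ge2}T_{\nu\nu}\le2N^2D\,t_1 ,$$
whence $\kappa/(3D)\le t_1\le r^2$. The rest of~\eqref{inertia} follows from Corollary~\ref{cor:moments} and the Cauchy--Schwarz inequality.

Now let $M=0$. By~\eqref{inertia}, $\E\,t_D\ge c$ for $N$ large, and $\E J\le\E(t_1-t_D)^2\le CN^{-2}$. For the lower bound, note that $J\ge\frac2DT_{12}^2$ and $\|K\|\le4Dr^2$. Fact~\ref{fact:gauss} and the invariance of $\Prob_0$ give
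$$\E\,T_{12}^2=\frac{\E\langle K^{-1}X_2,X_2\rangle}{N^3}\ge\frac c{N^2}\,\E\frac{T_{22}}{r^2}=\frac c{DN^2}\,\E\frac{t_1+\dots+t_D}{r^2}\ge\frac{c'}{N^2}\,\E\frac\kappa{r^2}.$$
The last expectation is at least $1/\E(r^2\kappa^{-1})$, which is bounded below by Corollary~\ref{cor:moments}.
\end{proof}

\begin{remark}
Take $M=\varepsilon M_0$, where $M_0\ge0$ is a fixed anisotropic mass matrix. Then~\eqref{inertia} gives
$$\limsup_{N\to\infty}\,\E\Big(1-\frac{t_D}{t_1}\Big)=O(\varepsilon).$$
So the extents also become equal when the source is removed after the large $N$ limit, and the susceptibility is finite.
\end{remark}

\appendix
\section*{Appendix: Two observations concerning commutators}

The first lemma is a variant of the IMS localization argument for Schr\"odinger operators.

\begin{lemma}\label{lem:joint}
Let $X_1,\dots,X_D$ be Hermitian matrices with $\|[X_\mu,X_\nu]\|\le\varphi$, where $\varphi>0$, and let $s_1$ be an eigenvalue of $X_1$. There exist $s_2,\dots,s_D\in\R$ and a unit vector $u$ such that $\sum_\mu|(X_\mu-s_\mu)u|^2\le D^3\varphi$.
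\end{lemma}

\begin{proof}
Let $\gamma(x)=(\pi\varphi)^{-1/4}e^{-x^2/2\varphi}$, so that $\int\gamma^2=1$, $\int x^2\gamma^2=\varphi/2$ and $\int(\gamma')^2=1/(2\varphi)$. For every vector $u$, the spectral theorem gives
$$\int|\gamma(X_\nu-s)u|^2ds=|u|^2,\qquad\int|(X_\nu-s)\gamma(X_\nu-s)u|^2ds=\frac\varphi2|u|^2 .$$
Plancherel's theorem and the bound $\|[X_\mu,e^{itX_\nu}]\|\le|t|\varphi$ give
$$\int\big|[X_\mu,\gamma(X_\nu-s)]u\big|^2ds=\int|\hat\gamma(t)|^2\big|[X_\mu,e^{itX_\nu}]u\big|^2dt\le\frac\varphi2|u|^2 .$$
Let $u_1$ be a unit eigenvector of $X_1$ for $s_1$, and put
$$u(s)=\gamma(X_D-s_D)\cdots\gamma(X_2-s_2)\,u_1,\qquad s=(s_2,\dots,s_D).$$
Then $\int|u(s)|^2ds=1$. In $(X_\mu-s_\mu)u(s)$, move $X_\mu-s_\mu$ to the right until it meets its own factor, or $u_1$ if $\mu=1$. This produces at most $D$ terms, each of norm at most $\sqrt{\varphi/2}$ in $L^2(ds)$. Hence $\int\sum_\mu|(X_\mu-s_\mu)u(s)|^2ds\le D^3\varphi$, and we normalize $u(s)$ at a suitable $s$.
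\end{proof}

The second is a Cheeger inequality for matrices, of the kind used by Hastings~\cite{H} for quantum expanders.

\begin{lemma}\label{lem:cheeger}
Let $X_2,X_3\in\Herm_N$ have norms at most $R$. Suppose that $\sum_{\nu=2,3}|[X_\nu,B]|^2\le\varepsilon$ for some $B\in\HH$ with $|B|=1$. Then there is an orthogonal projection $\Pi$ of rank $1\le l\le N/2$ such that
$$\sum_{\nu=2,3}|\Pi^\perp X_\nu\Pi|^2\le2R\sqrt\varepsilon\;l .$$
\end{lemma}

\begin{proof}
Let $\beta$ be a median of the eigenvalues of $B$. Since $\tr B=0$, we have $|B-\beta|\ge1$. So the positive or the negative part of $B-\beta$, call it $Y$, has rank at most $N/2$ and satisfies $|Y|^2\ge1/2$. Work in an eigenbasis of $B$. Let $y_i$ be the eigenvalues of $Y$, and $\omega_{ij}=\sum_\nu|(X_\nu)_{ij}|^2$. Then $\sum_j\omega_{ij}\le2R^2$, and $\sum_{i<j}\omega_{ij}(y_i-y_j)^2\le\varepsilon/2$ because $x\mapsto(x-\beta)_\pm$ is $1$-Lipschitz.

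Let $\Pi_t$ be the spectral projection of $Y^2$ on $(t,\infty)$. By the Cauchy--Schwarz inequality,
$$\int_0^\infty\sum_\nu|\Pi_t^\perp X_\nu\Pi_t|^2dt=\sum_{i<j}\omega_{ij}|y_i^2-y_j^2|\le\sqrt{\varepsilon/2}\;2R\,|Y|\le2R\sqrt\varepsilon\,|Y|^2 .$$
As $|Y|^2=\int_0^\infty\mathrm{rank}\,\Pi_t\,dt$, one of the non-zero projections $\Pi_t$ has the required property.
\end{proof}

\end{document}
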